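\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{A short proof of sparsity-adaptive concentration\\ for random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Wang bounded the $L_r$-norms of a polynomial in independent sparse $\alpha$-sub-exponential variables, $0<\alpha\le1$, by partition norms of its weighted expected derivatives. We give a short, self-contained proof of their theorem in full. The polynomial is written in the Appell basis, where its coefficients are exactly the expected derivatives. An inequality in one variable, obtained from the binomial formula, then replaces each input by a Gaussian variable and finitely many point masses. No decoupling theorem, symmetrization, Weibull comparison or splitting of tensors along diagonals is needed. The one Gaussian estimate that we use is known, and we prove it as well.
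\end{abstract}

\section{Introduction}\label{sec:intro}

Moment inequalities are a standard route to concentration for functions of many independent variables. The model example is Bernstein's inequality: if $\xi_1,\dots,\xi_n$ are independent, centered and sub-exponential with bounded parameters, then
\[
\Big\|\sum_i a_i\xi_i\Big\|_{L_r}\le C\big(\sqrt r\,\|a\|_2+r\,\|a\|_\infty\big),\qquad r\ge1 .
\]
The first term is the size of a Gaussian sum, and the second is the effect of one large coordinate. In a polynomial, such as a subgraph count \cite{KV00}, the two effects interact: a few coordinates may be large while the others behave like Gaussians. This paper gives a direct proof of an inequality describing this interaction when the inputs are sparse.

For linear forms in symmetric variables with log-convex tails, Hitczenko, Montgomery-Smith and Oleszkiewicz \cite{HMO97} showed that a Gaussian term and a sum of individual $r$-th moments determine the $L_r$-norm up to constants. For quadratic forms the basic result is due to Hanson and Wright \cite{HW71}. Its versions for sparse inputs were developed in \cite{Zhou19,HWZ24,DHWZ25}.

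In higher degree, Lata{\l}a \cite{Lat06} expressed the moments of Gaussian chaoses through partition norms. Aden-Ali \cite{AA25} later found an elementary proof of the upper bound by Gaussian smoothing. Kolesko and Lata{\l}a \cite{KL15} combined \cite{HMO97} and \cite{Lat06} to treat chaoses with log-convex tails. Meller \cite{Mel26} has recently extended the smoothing method to decoupled chaoses in symmetric variables with $\|X\|_{L_{2r}}\le K\|X\|_{L_r}$. His constants depend on $K$, which is unbounded for sparse variables.

General polynomials of non-centered variables were treated by Adamczak and Wolff \cite{AW15} for sub-Gaussian inputs, and by G\"otze, Sambale and Sinulis \cite{GSS21} for $\alpha$-sub-exponential inputs. Dai and Wang \cite{DW26} proved the sparse version, which contains the polynomial inequality of \cite{GSS21} for $0<\alpha\le1$. A logarithmic refinement for bounded sparse chaoses followed in \cite{DHWZ26}. The proofs in \cite{GSS21,DW26} first reduce the polynomial to decoupled Weibull chaoses and apply \cite{KL15}. They then recover the expected derivatives from the coefficients of those chaoses by a separate induction.

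Here we prove the theorem of Dai and Wang without either stage. The main step, Lemma~\ref{lem:one}, is an inequality for polynomials of a single random variable. Its Gaussian term has constant one, so it can be applied to all $n$ coordinates in turn without loss. This use of a one-dimensional inequality comes from the work of Keller, Lifshitz and Marcus \cite{KLM} on hypercontractivity.

\medskip

Section~\ref{sec:main} states the theorem, compares the two proofs and records the origin of each ingredient. Section~\ref{sec:proofs} contains the proof, and Appendix~\ref{app} proves the Gaussian estimate.

\section{Main results}\label{sec:main}

Let $X=(X_1,\dots,X_n)$ with $X_i=\delta_i\xi_i$. All the $\delta_i$ and $\xi_i$ are independent, and $\delta_i\sim\mathrm{Bernoulli}(p_i)$ with $0<p_i\le1$. The $\xi_i$ need not be centered. Their size is measured by
\[
\|\xi\|_{\Psi_\alpha}=\inf\{t>0:\E\exp(|\xi/t|^\alpha)\le2\}.
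\]

We keep the notation of \cite{DW26}. The relation $a\lesssim_{D,\alpha}b$ means $a\le Cb$ with $C$ depending only on $D$ and $\alpha$. We write $[n]=\{1,\dots,n\}$ and $\bi_I=(i_l)_{l\in I}$, and $\Pi(I)$ is the set of partitions of $I$. For a $d$-tensor $A=(a_\bi)_{\bi\in[n]^d}$ and $\cJ=\{J_1,\dots,J_k\}\in\Pi([d])$, put
\[
\|A\|_\cJ=\sup\Big\{\sum_\bi a_\bi\prod_{l=1}^kx^{(l)}_{\bi_{J_l}}:\ \|x^{(l)}\|_2\le1\text{ for all }l\Big\}.
\]
By Cauchy--Schwarz, $\|A\|_\cJ\le\|A\|_{\{[d]\}}=\|A\|_\HS$. The empty set has one partition, with no blocks, and the associated norm of a scalar is its absolute value. The slice $A_{\bi_{I^c}}$ is the tensor in the indices $\bi_{I^c}$ that remains once $\bi_I$ is fixed.

For a tuple $\bi$ of elements of $[n]$, let $\mathfrak p(\bi)$ be the product of $\sqrt{p_j}$ over the \emph{distinct} values $j$ occurring in $\bi$. The empty tuple has weight $1$. Given a polynomial $f$, define the $d$-tensor $A_d$ by
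\[
(A_d)_\bi=\mathfrak p(\bi)\,\E\,\partial_{i_1}\cdots\partial_{i_d}f(X).
\]
This is the tensor $\E f^{(d)}(X)\circ\mathfrak p^{(d)}$ of \cite{DW26}. For $I\subseteq[d]$ and $\cJ\in\Pi([d]\setminus I)$, set
\[
M_{d,I,\cJ}=\max_{\bi_I}\frac{\|(A_d)_{\bi_{I^c}}\|_\cJ}{\mathfrak p(\bi_I)}.
\]

\begin{theorem}[{Dai and Wang \cite[Theorem 1]{DW26}}]\label{thm:main}
Suppose that $0<\alpha\le1$ and $\|\xi_i\|_{\Psi_\alpha}\le1$ for all $i$. Every polynomial $f:\R^n\to\R$ of degree at most $D$ satisfies, for all $r\ge1$,
\begin{equation}\label{eq:main}
\|f(X)-\E f(X)\|_{L_r}\lesssim_{D,\alpha}\sum_{d=1}^D\sum_{I\subseteq[d]}\sum_{\cJ\in\Pi([d]\setminus I)}r^{|\cJ|/2+|I|/\alpha}M_{d,I,\cJ}.
\end{equation}
\end{theorem}

\paragraph{A cubic example.}
For $f(x)=\sum_ia_ix_i^3$ all the tensors $A_d$ are diagonal, and \eqref{eq:main} gives
\[
\|f(X)-\E f(X)\|_{L_r}\lesssim_\alpha\sqrt r\Big(\sum_ia_i^2p_i\Big)^{1/2}+r^{3/\alpha}\max_i|a_i|.
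\]
The coordinate $i$ occurs three times in its monomial. It contributes three factors $r^{1/\alpha}$ to the second term, but only one factor $\sqrt{p_i}$ to the first. Lemma~\ref{lem:one} isolates this behavior.

\medskip

The tail bound of \cite{DW26} follows in the usual way.

\begin{coro}\label{cor:tail}
In the setting of Theorem~\ref{thm:main}, there is $c=c(D,\alpha)>0$ such that for $t>0$,
\[
\mathbb P\{|f(X)-\E f(X)|\ge t\}\le\exp\Big(1-c\min_{d,I,\cJ}\big(t/M_{d,I,\cJ}\big)^{1/(|\cJ|/2+|I|/\alpha)}\Big),
\]
where $t/0=\infty$.
\end{coro}

Indeed, let $r$ be $c$ times the minimum. The cases $r<1$ and $r=\infty$ are trivial. Otherwise \eqref{eq:main} is at most $t/e$ when $c$ is small, and Markov's inequality applies.

\subsection{Discussion of Theorem~\ref{thm:main}}

Besides independence, our proof uses only that
\begin{equation}\label{eq:mom}
\E|X_i|^s\le p_i\,(Ks^{1/\alpha})^s,\qquad s=1,2,\dots,
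\end{equation}
with $K=2\alpha^{-1/\alpha}$. To check \eqref{eq:mom}, take $y=|\xi_i|^\alpha$ and $t=s/\alpha$ in $y^t\le t^te^y$. The theorem therefore holds for all independent variables satisfying \eqref{eq:mom}, whether or not they factor as $\delta_i\xi_i$.

The proof in \cite{DW26} expands $f$ in products of centered powers, decouples, symmetrizes, and compares with products of Weibull variables. It then applies the theorem of Kolesko and Lata{\l}a on each diagonal pattern and reassembles the patterns with multiplier estimates from \cite{GSS21}. The resulting coefficients are not the expected derivatives, and a backward induction with its own appendix is needed to control the difference.

We replace all of this by two observations. First, in the Appell basis the coefficients are the expected derivatives from the start, and every nonconstant basis polynomial in one variable is centered and inherits the factor $p_i$ in \eqref{eq:mom} (Lemma~\ref{lem:appell}). Second, all powers of one variable can be compared at once with Hermite polynomials of one Gaussian variable (Lemma~\ref{lem:one}). Repeated indices then need no separate treatment. The comparison produces Gaussian polynomials whose expected derivatives are, up to constant factors, restrictions of the slices in \eqref{eq:main}.

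Several ingredients are borrowed. Appell expansions are classical; see \cite{Ans04}. The scheme of bounding a one-dimensional moment by a Gaussian moment plus a remainder, and then tensorizing, is that of \cite{KLM}, which builds on the replacement argument of Keevash, Lifshitz, Long and Minzer \cite{KLLM24}. For decoupled multilinear forms, the analogue of our inequality \eqref{eq:compare} is \cite[Proposition~5]{KL15}. The final passage from a sum of $r$-th powers to a maximum is the interpolation of \cite[Remark~3]{KL15}, also used in \cite{DW26}. Lemma~\ref{lem:gauss} is due to Adamczak and Wolff \cite{AW15} and rests on \cite{Lat06}; its proof in the appendix follows \cite{AA25} and \cite{Pis86}. Our contribution is Lemma~\ref{lem:one} and its use in the Appell basis.

\section{Proofs of our main results}\label{sec:proofs}

\subsection{Notation and auxiliary lemmas}

Throughout, $g$ is a standard Gaussian variable and $G$ is a standard Gaussian vector in $\R^n$. For a multi-index $\kappa\in\{0,1,2,\dots\}^n$ we use the usual symbols $|\kappa|$, $\kappa!$, $x^\kappa$, $\partial^\kappa$, and put
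\[
p_\kappa=\prod_{i:\,\kappa_i>0}p_i .
\]
We write $\mu\perp\kappa$ if $\mu$ and $\kappa$ have disjoint supports. In that case $p_{\kappa+\mu}=p_\kappa p_\mu$.

Let $Z$ be a real random variable with all moments finite. It acts on polynomials in one variable by $T_Z\varphi(x)=\E\varphi(x+Z)$. The operator
\begin{equation}\label{eq:T}
T_Z-\mathrm{Id}=\sum_{j\ge1}\frac{\E Z^j}{j!}\frac{d^j}{dx^j}
\end{equation}
lowers degrees, so $T_Z$ is invertible. The \emph{Appell polynomials} of $Z$ are
\begin{equation}\label{eq:P}
P^Z_k=T_Z^{-1}\frac{x^k}{k!}=\sum_{j=0}^k(\mathrm{Id}-T_Z)^j\frac{x^k}{k!},\qquad k\ge0.
\end{equation}
Thus $P_k^Z$ has leading term $x^k/k!$, and $P_0^Z=1$. For $k\ge1$ we have $\E P_k^Z(Z)=(T_ZP_k^Z)(0)=0$. We abbreviate
\[
P_{i,k}=P_k^{X_i},\qquad h_k=P_k^g,\qquad P_\kappa(x)=\prod_iP_{i,\kappa_i}(x_i),\qquad h_\kappa(x)=\prod_ih_{\kappa_i}(x_i).
\]
The $h_k$ are multiples of the Hermite polynomials.

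\begin{lemma}\label{lem:appell}
\textup{(a)} Both $(P_\kappa)$ and $(h_\kappa)$ are bases of the polynomials on $\R^n$. The coefficient of $P_\kappa$ in a polynomial $F$ is $\E\partial^\kappa F(X)$, and the coefficient of $h_\kappa$ is $\E\partial^\kappa F(G)$.

\textup{(b)} There is $K_1=K_1(D,\alpha)$ such that, for all $i$, all $1\le k\le D$ and all integers $s\ge1$,
\[
\|P_{i,k}(X_i)\|_{L_s}\le K_1\,p_i^{1/s}s^{k/\alpha}.
\]
\end{lemma}

\begin{proof}
(a) Since $P_\kappa$ equals $x^\kappa/\kappa!$ plus terms of lower degree, these polynomials form a basis. If $F=\sum c_\kappa P_\kappa$, independence gives $\E F(x+X)=\sum c_\kappa x^\kappa/\kappa!$. Now differentiate at $x=0$. The same argument applies to $G$.

(b) By \eqref{eq:mom}, the coefficients in \eqref{eq:T} with $Z=X_i$ and $j\le D$ are $O_{D,\alpha}(p_i)$. By \eqref{eq:P} and $p_i\le1$, so are all coefficients of $P_{i,k}-x^k/k!$. Hence $|P_{i,k}(x)|\lesssim_{D,\alpha}|x|^k+p_i$. Apply \eqref{eq:mom} with exponent $ks$, and use $p_i\le p_i^{1/s}$.
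\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:one}
There is $\lambda=\lambda(D,\alpha)\ge1$ with the following property. Let $r\ge2$ be an even integer and $\theta=\lambda r^{1/\alpha}$. For all $i$ and all real $b_0,\dots,b_D$,
\begin{equation}\label{eq:one}
\E\Big(b_0+\sum_{k=1}^Db_kP_{i,k}(X_i)\Big)^r\le\E\Big(b_0+\sqrt{p_i}\sum_{k=1}^D\lambda^kb_kh_k(g)\Big)^r+p_i\sum_{k=1}^D(\theta^kb_k)^r.
\end{equation}
\end{lemma}

\begin{proof}
Changing the signs of all the $b_k$ if necessary, assume $a:=b_0\ge0$. Write $p=p_i$, and write the two expectations as $\E(a+Y)^r$ and $\E(a+W)^r$. Both $Y$ and $W$ are centered. We use the convention $0^0=1$. Put
\[
w_s=\sum_{k=1}^D|b_k|s^{k/\alpha},\qquad u=w_1,\qquad v=w_r.
\]
Since $k/\alpha\ge1$ and $s\le e^s$, for $1\le s\le r$ we have
\begin{equation}\label{eq:w}
\frac rs\,w_s\le v\qquad\text{and}\qquad\frac rs\,w_s\le e^{Ds/\alpha}\,ru.
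\end{equation}
In particular $ru\le v$.

Lemma~\ref{lem:appell}(b) and Minkowski's inequality give $\E|Y|^s\le p(K_1w_s)^s$. Let $2\le s\le r$ and recall that $\binom rs\le(er/s)^s$. Using the second bound in \eqref{eq:w} on two factors and the first on the other $s-2$, we get
\[
\binom rs\E|Y|^s\le p\,(eK_1)^s\Big(\frac rs\,w_s\Big)^s\le2^{-s}p\,(Lru)^2(Lv)^{s-2},\qquad L:=2e^{1+2D/\alpha}K_1.
\]
Also $a^{r-s}(Lv)^{s-2}\le a^{r-2}+(Lv)^{r-2}$. The binomial formula, $\E Y=0$ and $ru\le v$ now yield
\begin{equation}\label{eq:upper}
\E(a+Y)^r\le a^r+p\,(Lru)^2a^{r-2}+p\,(Lv)^r.
\end{equation}

For the Gaussian side, note that for every real $y$,
\[
(a+y)^r\ge a^r+ra^{r-1}y+\binom r2a^{r-2}(y_+)^2.
\]
This follows from the binomial formula if $y\ge0$, and from convexity if $y<0$. The polynomials $h_1,\dots,h_D$ are linearly independent, so by equivalence of norms on $\R^D$ there is $c_D>0$ with $\E|W|\ge c_D\lambda\sqrt p\,u$. As $W$ is centered, $\E(W_+)^2\ge(\E W_+)^2=(\E|W|)^2/4$. Since $\binom r2\ge r^2/4$, we obtain
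\begin{equation}\label{eq:lower}
\E(a+W)^r\ge a^r+p\,(c_D\lambda ru/4)^2a^{r-2}.
\end{equation}

Take $\lambda=\max\{1,\,4L/c_D,\,DL\}$. Then \eqref{eq:lower} covers the first two terms of \eqref{eq:upper}. The third is covered because $Lv\le\max_{1\le k\le D}\theta^k|b_k|$.
\end{proof}

For an $m$-tensor $B$ with $m\ge0$, define the norm
\[
N_r(B)=\sum_{\cJ\in\Pi([m])}r^{|\cJ|/2}\|B\|_\cJ .
\]
Let $F^{(m)}$ denote the tensor of $m$-th partial derivatives of $F$. The following known estimate is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gauss}
If $F$ is a polynomial on $\R^n$ of degree at most $D$ and $r\ge2$ is an even integer, then
\[
\|F(G)\|_{L_r}\lesssim_D\sum_{m=0}^DN_r\big(\E F^{(m)}(G)\big).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $R$ be the triple sum in \eqref{eq:main}. Every interval $[r,2r]$ with $r\ge1$ contains an even integer, and doubling $r$ multiplies $R$ by at most $2^{D/\alpha}$. We may therefore assume that $r$ is even. We may also assume $\E f(X)=0$. By Lemma~\ref{lem:appell}(a),
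\[
f=\sum_\kappa b_\kappa P_\kappa,\qquad b_\kappa=\E\partial^\kappa f(X),
\]
and $b_\kappa=0$ unless $1\le|\kappa|\le D$.

\paragraph{Step 1: replacing the coordinates.}
Let $e_0,\dots,e_D$ be the standard basis of $\R^{D+1}$. Consider two finite measures on this space: the law $\rho_i$ of $(P_{i,k}(X_i))_{k=0}^D$, and
\[
\nu_i=\gamma_i+p_i\sum_{k=1}^D\delta_{\theta^ke_k}.
\]
Here $\gamma_i$ is the law of $\big(1,\sqrt{p_i}\,\lambda h_1(g),\dots,\sqrt{p_i}\,\lambda^Dh_D(g)\big)$, and $\delta_y$ is the unit mass at $y$. Lemma~\ref{lem:one} says precisely that $\int\varphi^r\,d\rho_i\le\int\varphi^r\,d\nu_i$ for every linear function $\varphi$.

The function $\Phi(y_1,\dots,y_n)=\sum_\kappa b_\kappa\prod_iy_{i,\kappa_i}$ is linear in each $y_i\in\R^{D+1}$, and $\Phi^r\ge0$. By Tonelli's theorem we can replace $\rho_i$ by $\nu_i$ for one $i$ at a time, so
\[
\E f(X)^r=\int\Phi^r\,d(\rho_1\otimes\dots\otimes\rho_n)\le\int\Phi^r\,d(\nu_1\otimes\dots\otimes\nu_n).
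\]
Expand the last product measure. Its terms are indexed by $\kappa\in\{0,\dots,D\}^n$: in the $i$-th factor we choose $\gamma_i$ if $\kappa_i=0$, and the mass at $\theta^{\kappa_i}e_{\kappa_i}$ otherwise. The terms with $|\kappa|>D$ contribute zero, and we get
\begin{equation}\label{eq:compare}
\E f(X)^r\le\sum_{|\kappa|\le D}p_\kappa\,t_\kappa^r,
\end{equation}
where
\[
t_\kappa=\theta^{|\kappa|}\|F_\kappa(G)\|_{L_r},\qquad F_\kappa=\sum_{\mu\perp\kappa}\lambda^{|\mu|}\sqrt{p_\mu}\,b_{\kappa+\mu}\,h_\mu.
\]

\paragraph{Step 2: identifying the slices.}
Fix $\kappa$ and put $\ell=|\kappa|$. Let $\bi(\kappa)\in[n]^\ell$ be the nondecreasing tuple in which each $i$ occurs $\kappa_i$ times. For $0\le m\le D-\ell$ put
\[
B_{\kappa,m}=\lambda^{-m}\,\E F_\kappa^{(m)}(G).
\]
Then $B_{0,0}=b_0=0$, so suppose that $\ell+m\ge1$. Let $\bj\in[n]^m$, and let $\mu$ record the multiplicities of its entries. By Lemma~\ref{lem:appell}(a), $(B_{\kappa,m})_\bj$ equals $\sqrt{p_\mu}\,b_{\kappa+\mu}$ if $\mu\perp\kappa$, and vanishes otherwise. In other words,
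\begin{equation}\label{eq:slice}
(B_{\kappa,m})_\bj=\frac{(A_{\ell+m})_{(\bi(\kappa),\bj)}}{\sqrt{p_\kappa}}\prod_{l=1}^m\mathbf 1_{\{\kappa_{j_l}=0\}},\qquad\sqrt{p_\kappa}=\mathfrak p(\bi(\kappa)).
\end{equation}
The indicators do not increase any partition norm, since each can be absorbed into the test tensor $x^{(\cdot)}$ that carries its index. Hence
\[
\|B_{\kappa,m}\|_\cJ\le M_{\ell+m,[\ell],\cJ},
\]
where partitions of $[m]$ are identified with those of $[\ell+m]\setminus[\ell]$. As $F_\kappa$ has degree at most $D-\ell$, Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:max}
t_\kappa\lesssim_{D,\alpha}\sum_{m=0}^{D-\ell}r^{\ell/\alpha}N_r(B_{\kappa,m})\le R.
\end{equation}

\paragraph{Step 3: summing over $\kappa$.}
Every partition norm is at most the Hilbert--Schmidt norm, and $\ell/\alpha+m/2\le D/\alpha$. So the first inequality in \eqref{eq:max} also gives
\[
t_\kappa^2\lesssim_{D,\alpha}r^{2D/\alpha}\sum_{m=0}^{D-\ell}\|B_{\kappa,m}\|_\HS^2.
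\]
Different $\kappa$ with $|\kappa|=\ell$ select disjoint slices in \eqref{eq:slice}. For $1\le\ell+m\le D$ it follows that
\[
\sum_{|\kappa|=\ell}p_\kappa\|B_{\kappa,m}\|_\HS^2\le\|A_{\ell+m}\|_\HS^2=M_{\ell+m,\emptyset,\{[\ell+m]\}}^2\le R^2.
\]
Thus $\sum_\kappa p_\kappa t_\kappa^2\lesssim_{D,\alpha}r^{2D/\alpha}R^2$. Together with \eqref{eq:compare} and \eqref{eq:max}, this gives
\[
\E f(X)^r\le\Big(\max_\kappa t_\kappa\Big)^{r-2}\sum_\kappa p_\kappa t_\kappa^2\le r^{2D/\alpha}(CR)^r
\]
for some $C=C(D,\alpha)$. Taking $r$-th roots and using $r^{1/r}\le2$ proves \eqref{eq:main}.\qed

\appendix
\section{Supplementary proof of Lemma~\ref{lem:gauss}}\label{app}

This appendix is included so that the proof of Theorem~\ref{thm:main} does not assume Lata{\l}a's theorem. Lemma~\ref{lem:contract} is the key estimate of \cite{Lat06}. We prove it by the smoothing argument of Aden-Ali \cite{AA25} (see also \cite{Mel26}), arranged to give the $L_r$-norm directly. As before, $r\ge2$ is an even integer.

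\begin{lemma}\label{lem:contract}
Let $A$ be an $(m+1)$-tensor, $m\ge0$, and let $A[G]$ be the $m$-tensor with entries $\sum_ja_{\bi,j}G_j$. Then
\[
\|N_r(A[G])\|_{L_r}\lesssim_mN_r(A).
\]
\end{lemma}

\begin{proof}
For $m=0$ this is the bound $\|g\|_{L_r}\le\sqrt r$. Let $m\ge1$ and $A\ne0$, and scale $A$ so that $N_r(A)=r$. Fix $\cJ=\{J_1,\dots,J_k\}\in\Pi([m])$. For $z=(z^{(1)},\dots,z^{(k)})$, with $z^{(l)}$ indexed by $\bi_{J_l}$, define $V(z)\in\R^n$ by
\[
V(z)_j=\sum_{\bi\in[n]^m}a_{\bi,j}\prod_{l=1}^kz^{(l)}_{\bi_{J_l}}.
\]
Then $r^{k/2}\|A[G]\|_\cJ$ is the supremum of $\langle G,V(x)\rangle$ over all $x$ with $\max_l\|x^{(l)}\|_2\le\sqrt r$. Fix such an $x$. Let $Z$ be a standard Gaussian vector of the same shape, independent of $G$.

By multilinearity, $V(x+Z)=\sum_{S\subseteq[k]}V_S$, where $V_S$ uses $Z^{(l)}$ for $l\in S$ and $x^{(l)}$ for $l\notin S$. The $V_S$ are orthogonal in $L_2$, and $\E V(x+Z)=V(x)$. Moreover, $\E\|V_S\|_2^2$ is the squared Hilbert--Schmidt norm of $A$ contracted with the $x^{(l)}$, $l\notin S$. It is therefore at most $r^{k-|S|}\|A\|_{\cJ_S}^2$, where $\cJ_S\in\Pi([m+1])$ consists of the blocks $J_l$, $l\notin S$, and the block $\{m+1\}\cup\bigcup_{l\in S}J_l$. The partitions $\cJ_S$ are distinct and $|\cJ_S|=k-|S|+1$, so
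\begin{equation}\label{eq:var}
\E\|V(x+Z)\|_2^2\le N_r(A)^2/r=r.
\end{equation}

Put $\psi(z)=\langle G,V(z)\rangle-\frac12\|V(z)\|_2^2$ and $\Xi=\E_Ze^{\psi(Z)}$. The variable $\Xi$ does not depend on $x$. Integrating first in $G$ shows that $\E\Xi=1$. Hence $\mathbb P\{\log\Xi>t\}\le e^{-t}$, and $\|(\log\Xi)_+\|_{L_r}\le(r!)^{1/r}\le r$. Shifting $Z$ by $x$, and then using Jensen's inequality and \eqref{eq:var}, we find
\begin{align*}
\log\Xi&=\log\E_Z\exp\Big(\psi(x+Z)-\langle x,Z\rangle-\tfrac12\|x\|_2^2\Big)\\
&\ge\E_Z\psi(x+Z)-\tfrac12\|x\|_2^2\ \ge\ \langle G,V(x)\rangle-\frac r2-\frac{kr}2.
\end{align*}
Taking the supremum over $x$ gives $r^{k/2}\|A[G]\|_\cJ\le(\log\Xi)_++(k+1)r/2$. The right side has $L_r$-norm at most $\frac{k+3}2\,r=\frac{k+3}2N_r(A)$. Summing over $\cJ$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
We iterate the rotation argument of Maurey and Pisier \cite{Pis86}; compare \cite{AW15,ALM21}. Let $G'$ be an independent copy of $G$, and put
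\[
G_t=G\sin t+G'\cos t,\qquad G_t'=G\cos t-G'\sin t.
\]
For each $t$ the pair $(G_t,G_t')$ has the law of $(G,G')$, and
\[
F^{(m)}(G)-F^{(m)}(G')=\int_0^{\pi/2}F^{(m+1)}(G_t)[G_t']\,dt.
\]
Let $q_m=\|N_r(F^{(m)}(G))\|_{L_r}$ and $0\le m\le D$. Apply the inequalities of Jensen and Minkowski, and then Lemma~\ref{lem:contract} conditionally on $G$:
\begin{align*}
q_m&\le N_r\big(\E F^{(m)}(G)\big)+\big\|N_r\big(F^{(m)}(G)-F^{(m)}(G')\big)\big\|_{L_r}\\
&\le N_r\big(\E F^{(m)}(G)\big)+\frac\pi2\big\|N_r\big(F^{(m+1)}(G)[G']\big)\big\|_{L_r}\\
&\le N_r\big(\E F^{(m)}(G)\big)+C_D\,q_{m+1}.
\end{align*}
Since $q_0=\|F(G)\|_{L_r}$ and $q_{D+1}=0$, the lemma follows.
\end{proof}

\end{document}
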